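# Third quantization of interacting open systems: dissipative symmetries, exact decoupling and thermal optomechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a quadratic Lindbladian, a dissipative symmetry lets one gauge away the noise and read off the spectrum. We show that this symmetry extends to interacting models, and we find all polynomial Lindbladians of bosons and a finite quantum system that have it. They describe an arbitrary open system coupled to a linear network, which acts on it only through weak-symmetry charges. In these models the noise, and generically the coupling as well, can be gauged away. Every eigenvalue is the sum of an eigenvalue of the free network and one of the adiabatically eliminated Lindbladian, at any coupling strength, temperature and ratio of time scales. A trace formula gives a converse: for linear couplings, the spectrum is independent of the network's noise if and only if the network does not act back on the system. As an application we obtain the spectrum, Wigner propagator and steady state of a Kerr cavity coupled by radiation pressure to any number of damped modes, with all baths at finite temperature.

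## I. Introduction

Few open quantum systems have a known Liouvillian spectrum. Quadratic Lindbladians are the main exception, because third quantization reduces them to a single-particle problem [1,2]. McDonald and Clerk [3] traced this to a dissipative symmetry. Written in terms of classical and quantum superoperators, a quadratic Lindbladian loses its noise term under a similarity transformation, so its eigenvalues are independent of the noise. They also found the phase-space propagator of a thermally damped Kerr cavity. The quadratic theory has since been developed further [4,5].

Here we extend the bosonic results of Ref. [3] to interacting systems. We consider a linear bosonic network coupled to an arbitrary open system S, which may contain spins, fermions, interactions and baths of its own. The symmetry survives precisely when the network acts on S through commuting generators of weak symmetries [6]. These charges need not be conserved. A first transformation then converts the network's noise into simple dephasing, and a second one removes the coupling. As a result, *adiabatic elimination of the network gives exact eigenvalues, however slow the network is*.

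Section II introduces the idea for a qubit and one mode. Section III classifies the models and gauges away the noise, and Sec. IV gives the eigenvalues and eigenvectors. Section V proves converse statements. Section VI solves the thermal optomechanical Kerr cavity. The longer proofs are in the appendices.

Several earlier exact solutions are closely related to ours. Replacing a weak-symmetry generator by its eigenvalue is the method of Ref. [7], which diagonalized the Markovian Kerr and Ising models (see also Ref. [8]). Medic, Ramšak and Prosen [9] extended third quantization to spins that enter only through commuting operators, which excludes spin relaxation. Betzholz, Torres and Bienert [10,11] diagonalized an emitter and a cavity coupled to one damped vibration. Their method needs a zero-temperature optical bath, so that jumps only lower the excitation number. Most recently, Maghrebi [12] reduced the correlators of relaxing Ising spins coupled to lossy modes to time-dependent $2\times2$ equations, and noted that the approach should extend to interacting bosons. Our propagator, Eq. (13), is the general form of that reduction. To our knowledge, the classification, the spectrum and decoupling for arbitrary S, the converse statements and the finite-temperature optomechanical solution are new.

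## II. A relaxing qubit coupled to a damped mode

### A. Setup

We write $\partial_t\rho=\mathcal L\rho$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The network has $M$ modes with quadratures $r=(x_1,p_1,\dots,x_M,p_M)$ and $[r_j,r_m]=i\Omega_{jm}$. Following Ref. [3] up to normalization, we attach two superoperators to each operator $X$:

$$X^{\rm cl}\rho=\tfrac12\{X,\rho\},\qquad X^{\rm q}\rho=[X,\rho].\tag{1}$$

We represent a state by its characteristic function with respect to the network, which is still an operator on S. The Baker–Campbell–Hausdorff formula gives the action of the superoperators on it:

$$\Lambda(k)={\rm Tr}_{\rm net}\big(e^{ik\cdot r}\rho\big),\qquad r^{\rm cl}=-i\partial_k,\qquad r^{\rm q}=\Omega k.\tag{2}$$

As the simplest example, take one mode $b$ with $H=\omega_m b^\dagger b+\sigma_z\,g\cdot r$, damping rate $\gamma_m$ and bath occupation $\bar n_m$. The qubit relaxes under $\mathcal L_S=\gamma_\downarrow\mathcal D[\sigma_-]+\gamma_\uparrow\mathcal D[\sigma_+]$. Then

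$$\mathcal L=(A^Tk-g\,\sigma_z^{\rm q})\cdot\partial_k-\tfrac12k^TNk-i(g\cdot\Omega k)\,\sigma_z^{\rm cl}+\mathcal L_S,\tag{3}$$

with drift $A=\omega_m\Omega-\gamma_m/2$ and noise $N=\gamma_m(\bar n_m+\frac12)$.

### B. The master equation as a transport equation

A polaron transformation does not decouple this model. It removes the coupling from $H$ but attaches displacement operators to $\sigma_\pm$.

Equation (3) offers another route. The only superoperator multiplying a derivative is $\sigma_z^{\rm q}$. It commutes with every term even though $\sigma_z$ is not conserved, so it can be replaced by its eigenvalue $0$ or $\pm2$. What remains is transport in $k$ towards a fixed point, with a matrix-valued weight. This suggests that the eigenvalues depend on the weight only through its value at that point. We now prove this in general.

## III. Lindbladians with a dissipative symmetry

### A. Setup

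Consider a Hamiltonian and finitely many jump operators of the form

$$H=\tfrac12r^Thr+r\cdot F+H_S,\qquad L_b=\ell_b\cdot r+C_b,\qquad L'_c=e^{i\xi_c\cdot r}J_c.\tag{4}$$

Here $h$ is real symmetric, $\ell_b\in\mathbb C^{2M}$ and $\xi_c\in\mathbb R^{2M}$. The operators $F_j=F_j^\dagger$, $H_S$, $C_b$ and $J_c$ act on S, which has finite dimension $d$ until Sec. VI. The jumps $L'_c$ describe recoil and non-Gaussian noise.

Let $G=\sum_b\ell_b\ell_b^\dagger$, and write $\sum_b\ell_{bj}^*C_b=R_j+iI_j$ with $R_j,I_j$ Hermitian. Define

$$A=\Omega(h-{\rm Im}\,G),\quad N=\Omega^T({\rm Re}\,G)\Omega,\quad Q=F-I,\quad P=F+I.\tag{5}$$

Appendix A shows that

$$\mathcal L=(A^Tk-\mathcal Q)\cdot\partial_k-\tfrac12k^TNk+\mathcal M(k),\tag{6}$$

$$\mathcal M(k)=\mathcal L_S+(\Omega k)\cdot\mathcal B+\sum_c\big(e^{i\xi_c\cdot\Omega k}-1\big)\mathcal J_c.\tag{7}$$

The superoperators on S are $\mathcal Q_j=Q_j^{\rm q}$, $\mathcal B_j=-iP_j^{\rm cl}-R_j^{\rm q}$, $\mathcal J_c\rho=J_c\rho J_c^\dagger$ and $\mathcal L_S=-iH_S^{\rm q}+\sum_b\mathcal D[C_b]+\sum_c\mathcal D[J_c]$. The network acts on S through $Q$, while S exerts a force on the network through $P$.

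### B. The symmetry and its classification

We require the $Q_j$ to generate weak symmetries that leave the couplings invariant:

$$[Q_j,F_m]=[Q_j,R_m]=[Q_j,I_m]=0,\qquad[\mathcal Q_j,\mathcal L_S]=[\mathcal Q_j,\mathcal J_c]=0.\tag{8}$$

The $\mathcal Q_j$ are then commuting Hermitian superoperators. We label their joint eigenspaces, or sectors, by $q\in\mathbb R^{2M}$. Equation (6) gives

$$[\mathcal L,k]=A^Tk-\mathcal Q,\qquad[\mathcal L,\mathcal Q]=0.\tag{9}$$

This is the dissipative symmetry. Without S, it combines the linearity and trace preservation used in Ref. [3], and is the covariance property of quasi-free dynamics [13]. With S, it says that displacing the network now is equivalent to displacing it later and also rotating S.

Call $(v\cdot r+X)^{\rm q}$, with $v$ a vector and $X$ an operator on S, a *kick generator*. By Eq. (9), all nested commutators of $\mathcal L$ with $r_j^{\rm q}$ are kick generators. Appendix A proves the converse:

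*Let the Hamiltonian and finitely many jump operators be arbitrary polynomials in $r$ with coefficients acting on S. Suppose that $[\mathcal L,r_j^{\rm q}]$, $[\mathcal L,[\mathcal L,r_j^{\rm q}]]$ and $[\mathcal L,[\mathcal L,[\mathcal L,r_j^{\rm q}]]]$ are kick generators for all $j$. Then the model has the form (4), without recoil jumps, and satisfies Eq. (8).*

We assume Eq. (8) from now on, except in Sec. V.

### C. Removing the noise

Let the eigenvalues $\epsilon_1,\dots,\epsilon_{2M}$ of $A$ have negative real parts. The Gaussian part of the free network has a stationary covariance $\Sigma>0$ and a zero-frequency noise spectrum $\bar N$, given by

$$A\Sigma+\Sigma A^T+N=0,\qquad\bar N=A^{-1}NA^{-T}.\tag{10}$$

In sector $q$ the drift vanishes at $k_q=A^{-T}q$. With $u=k-k_q$, the first term of Eq. (6) becomes $\mathcal A=(A^Tu)\cdot\partial_u$. Define

$$\mathcal V=\exp\big(-\tfrac12u^T\Sigma u+u^T\bar Nq\big).\tag{11}$$

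By Eq. (10), $\mathcal V^{-1}\mathcal A\mathcal V=\mathcal A+\frac12u^TNu+u^TNk_q$. The last two terms cancel all the $u$ dependence of $-\frac12k^TNk$, so

$$\mathcal V^{-1}\mathcal L\mathcal V=\mathcal A+\mathcal K(u),\qquad\mathcal K(u)=\mathcal M(k_q+u)-\tfrac12q^T\bar Nq.\tag{12}$$

Thus *the Gaussian noise of the network is equivalent to Markovian dephasing of the charges, at a rate set by its zero-frequency spectrum*. Without S, $\mathcal V$ is the transformation of Ref. [3].

### D. Propagator

In each sector, let $k(t)$ solve $\dot k=A^Tk-q$ with $k(0)=k$. For any initial state,

$$\Lambda(k,t)=\mathcal G(t)\,\Lambda(k(t),0),\qquad\dot{\mathcal G}=\mathcal G\,\big[\mathcal M(k(t))-\tfrac12k(t)^TNk(t)\big],\tag{13}$$

with $\mathcal G(0)=1$. To see this, note that by Eq. (6) the product $\mathcal G(s)\Lambda(k(s),t-s)$ is independent of $s$. The argument does not use stability, so it also covers undamped oscillators.

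As a check, take $H=0$, the single jump operator $\sqrt2(b+z\sigma_z)$ with $z$ real, and the mode initially in vacuum. Then $A=-1$, $N=1$, and the qubit coherences have $q=(0,\pm2\sqrt2z)$. Starting from $k=0$, the bracket in Eq. (13) equals $-4z^2e^{-2t}$, and the initial state contributes $\exp[-2z^2(1-e^{-t})^2]$. The coherence is therefore multiplied by $\exp[-4z^2(1-e^{-t})]$, as conjectured in Ref. [9].

## IV. Eigenvalues, eigenvectors and exact decoupling

### A. Effective Lindbladian

Evaluating $\mathcal K$ at the fixed point of each sector defines a superoperator on S alone:

$$\mathcal L_{\rm eff}=\mathcal M(A^{-T}\mathcal Q)-\tfrac12\mathcal Q^T\bar N\mathcal Q.\tag{14}$$

This is the Lindbladian obtained by making the substitution

$$r\;\to\;Y=\Omega A^{-T}Q\tag{15}$$

everywhere in Eq. (4). Indeed, the $Y_j$ commute with each other and with $F$, $R$ and $I$, so the derivation of Eq. (6) remains valid with $Y$ in place of $r$. Since $Y^{\rm q}=\Omega k_q$, the first term of Eq. (6) then vanishes and the rest is Eq. (14).

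It is also the generator given by adiabatic elimination. Under $h\to\theta^2h$ and $(\ell,F,\xi)\to\theta(\ell,F,\xi)$, the network becomes $\theta^2$ times faster while $\mathcal L_{\rm eff}$ is unchanged. As $\theta\to\infty$, the trajectory starting at $k=0$ reaches the fixed point in a vanishing time, and the fixed point tends to $0$. Equation (13) then gives $\rho_S(t)\to e^{\mathcal L_{\rm eff}t}\rho_S(0)$.

### B. Eigenvalues

Call a trace-class operator *regular* if $\Lambda(k)$ is an entire function. This class contains the eigenvectors of Ref. [3] and every state whose network excitation number has an exponential tail.

Acting on a Taylor series in $u$, the operator (12) never lowers the degree. Its degree-preserving part is $\mathcal A+\mathcal L_{\rm eff}$, a sum of commuting terms. In infinite dimensions such a triangular form does not by itself fix the spectrum. Appendix B supplies the required estimates and proves the following.

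*The eigenvalues of $\mathcal L$ on regular operators, counted with algebraic multiplicity, are exactly*

$$\lambda_{a,\mu}=\lambda_a+\sum_{j=1}^{2M}\mu_j\epsilon_j,\qquad\mu_j=0,1,2,\dots,\tag{16}$$

*where $\lambda_a$ are the $d^2$ eigenvalues of $\mathcal L_{\rm eff}$. For every regular initial state and every $\Delta>0$, $\Lambda(k,t)$ is a finite sum of the corresponding generalized eigenmodes plus $O(e^{-\Delta t})$, locally uniformly in $k$.*

Neither $A$ nor $\mathcal L_{\rm eff}$ has to be diagonalizable. In particular, the Liouvillian gap is the smaller of the gaps of $\mathcal L_{\rm eff}$ and of the free network.

### C. Removing the coupling

Suppose that

$$\lambda_a-\lambda_{a'}+\mu\cdot\epsilon\neq0\tag{17}$$

for all $\mu\ne0$ and all $\lambda_a,\lambda_{a'}$ in the same sector. Only finitely many $\mu$ can violate this condition.

We look for $\mathcal W(u)$ such that $(\mathcal A+\mathcal K)\mathcal W=\mathcal W(\mathcal A+\mathcal L_{\rm eff})$. Let $\mathcal W_n$ and $\mathcal K_n$ denote the parts of degree $n$ in $u$, with $\mathcal W_0=1$. The equation becomes

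$$(\mathcal A\mathcal W_n)+[\mathcal L_{\rm eff},\mathcal W_n]=-\sum_{m=1}^n\mathcal K_m\mathcal W_{n-m}.\tag{18}$$

The linear map on the left has the eigenvalues (17) with $\sum_j\mu_j=n$, so each step has a unique solution. This is Poincaré's normal-form construction [14]. Appendix B shows that the series converges for all complex $u$ and that $\mathcal W(u)$ is invertible everywhere. Hence

$$(\mathcal V\mathcal W)^{-1}\mathcal L\,(\mathcal V\mathcal W)=\mathcal A+\mathcal L_{\rm eff}.\tag{19}$$

*The interacting Lindbladian is similar to a noise-free network and a decoupled Markovian system.*

If $A\psi_j=\epsilon_j\psi_j$ and $\mathcal L_{\rm eff}\varrho_a=\lambda_a\varrho_a$, the eigenvectors of $\mathcal L$ are $\mathcal V\mathcal W(u)\prod_j(\psi_j\cdot u)^{\mu_j}\varrho_a$. The mode expansion of a regular state is the Taylor series of $(\mathcal V\mathcal W)^{-1}\Lambda$, so it converges for all $k$.

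Condition (17) cannot be dropped from Eq. (19). In the model of Sec. II with $\omega_m=0$ and $\gamma_m/2=\gamma_\uparrow+\gamma_\downarrow$, the relaxing qubit drives the mode resonantly, and $\langle r\rangle$ contains a term $te^{-\gamma_mt/2}$. The coupling then creates a Jordan block, although Eq. (16) still holds.

### D. Examples

*Cascaded systems.* If S drives the network unidirectionally [15], then $Q=0$ and Eq. (8) places no restriction on S. The $\lambda_a$ are the eigenvalues of $\mathcal L_S$. The noise independence of Ref. [3] therefore extends to the non-Gaussian, non-Markovian field of any finite quantum source.

*Number coupling.* Let S be any interacting lattice model with a number-conserving Hamiltonian and incoherent particle loss and gain. Let $F=g\hat n$, where $\hat n$ is its particle number. Then

$$\mathcal L_{\rm eff}=\mathcal L_S-\tfrac i2\chi\,[\hat n^2,\cdot\,]+(g^T\bar Ng)\,\mathcal D[\hat n],\qquad\chi=g\cdot\Omega A^{-T}g.\tag{20}$$

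*Non-Markovian Ising models.* Take $F=\sum_ig_i\sigma_z^i$, local flip rates $\gamma_\downarrow,\gamma_\uparrow$ with mean $\bar\gamma$, and total transverse decay rate $\gamma_2$, as in Ref. [12]. Label blocks by the eigenvalues $2m_i\in\{0,\pm2\}$ of $(\sigma_z^i)^{\rm q}$, so that $q=2\sum_im_ig_i$. In $\mathcal L_{\rm eff}$, each spin with $m_i=0$ evolves independently under its rate matrix plus $-i\phi_i\,{\rm diag}(1,-1)$, where $\phi_i=g_i\cdot\Omega A^{-T}q$. The full many-body spectrum is Eq. (16) with

$$\lambda_a=-\tfrac12q^T\bar Nq-\gamma_2\sum_i|m_i|+\sum_{i:\,m_i=0}\Big[-\bar\gamma\pm\sqrt{\bar\gamma^2-\phi_i^2+i\phi_i(\gamma_\downarrow-\gamma_\uparrow)}\Big],\tag{21}$$

where the signs are independent.

Reference [12] also allows spins to be reset to $|{+x}\rangle$. Apart from changing the rates, this adds a term that strictly increases $\sum_i|m_i|$. That term leaves the set of eigenvalues unchanged. A lowest nonzero component of any eigenvector is an eigenvector of its block. Conversely, start from a highest block with eigenvalue $\lambda$ and solve successively for the higher components, using the resolvents constructed in Appendix B.

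## V. Noise dependence without the symmetry

We now drop Eq. (8) and omit the recoil jumps. Conjugating Eq. (6) by $e^{-k^T\Sigma k/2}$ gives

$$\mathcal L'=(A^Tk)\cdot\partial_k+\mathcal L_S-\mathcal Q\cdot\partial_k+k\cdot\mathcal Y,\qquad\mathcal Y=\Sigma\mathcal Q+\Omega^T\mathcal B.\tag{22}$$

This has the form of the hierarchical equations of motion [16]. We take its spectrum on the third-quantized Fock space, in which $k$ creates and $\partial_k$ annihilates.

Define $\Theta(t)=\det(1-e^{At})\sum_\lambda e^{\lambda t}$. Appendix C derives an exact formula for $\Theta$. For symmetric models it gives $\Theta={\rm tr}\,e^{\mathcal L_{\rm eff}t}$, which confirms Eq. (16) independently. In general it gives the sum rule

$$\Theta(t)=d^2+t\,{\rm tr}\Big[\mathcal L_S+\mathcal Q^TA^{-1}\Omega^T\mathcal B-\tfrac12\mathcal Q^T\bar N\mathcal Q\Big]+O(t^2).\tag{23}$$

Now add noise through Hermitian linear jump operators, so that $N\to N+\delta\,N'$ with $N'>0$ and nothing else changes. The $\mathcal Q_j$ are Hermitian, so the trace in Eq. (23) strictly decreases unless they all vanish. If they do vanish, $N$ is absent from Eq. (22). Therefore *the spectrum is independent of the network's noise if and only if $\mathcal Q=0$*.

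The equivalence of noise and dephasing is also rigid. Take a symmetric model and add any Hamiltonian $V$ on S. Compare adding the noise $\delta\,N'$ with adding the dephasing $-\frac\delta2\mathcal Q^T\bar N'\mathcal Q$, where $\bar N'=A^{-1}N'A^{-T}$. Appendix C gives

$$\partial_\delta\big(\Theta_{\rm noise}-\Theta_{\rm deph}\big)_{\delta=0}=-\frac{t^3}{24}\sum_{ij}\bar N'_{ij}\,{\rm tr}\big([\mathcal Q_i,\mathcal L_S][\mathcal Q_j,\mathcal L_S]\big)+O(t^4).\tag{24}$$

Here $[\mathcal Q_j,\mathcal L_S]=(-i[Q_j,V])^{\rm q}$ is Hermitian, so the sum is positive unless all these commutators vanish. Hence *the two models have the same spectrum for all $\delta$ if and only if $V$ commutes with every $Q_j$*.

## VI. Application: thermal optomechanical Kerr cavity

Let S be a cavity with $\hat n=a^\dagger a$, coupled to any stable quadratic network:

$$H_S=\omega_0\hat n+\tfrac U2\hat n(\hat n-1),\qquad F=g\hat n.\tag{25}$$

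It has loss rate $\kappa_-=\kappa(\bar n+1)$ and gain rate $\kappa_+=\kappa\bar n$, with $\kappa>0$. Equations (6) and (13) still apply. In the sector $\hat n^{\rm q}=l$ we have $q=lg$ and

$$\mathcal M(k)=-il\big(\omega_0-\tfrac U2\big)-iv\,\hat n^{\rm cl}+\kappa_-\mathcal D[a]+\kappa_+\mathcal D[a^\dagger],\qquad v=Ul+g\cdot\Omega k.\tag{26}$$

Because S is now infinite-dimensional, the spectrum needs its own derivation.

### A. Eigenvalues

For $l\geq0$, the function $Z(k,w)={\rm Tr}(e^{ik\cdot r}w^{\hat n}a^l\rho)$ generates all matrix elements in the sector. The operator $O=w^{\hat n}a^l$ satisfies

$$\{\hat n,O\}=(2w\partial_w+l)O,\qquad a^\dagger Oa=\partial_wO,\qquad aOa^\dagger=[w^2\partial_w+(l+1)w]O.$$

With $\zeta=\kappa_-+\kappa_++iv$, the Lindbladian therefore acts on $Z$ as

$$\begin{aligned}\mathcal L={}&(A^Tk-lg)\cdot\partial_k+(\kappa_--\zeta w+\kappa_+w^2)\,\partial_w\\&+\kappa_+(l+1)w-\tfrac l2\zeta-\kappa_+-il\big(\omega_0-\tfrac U2\big)-\tfrac12k^TNk.\end{aligned}\tag{27}$$

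This is again a transport equation. For real $k$ its flow preserves the disc $|w|\le1$, because ${\rm Re}(w^*\dot w)=(\kappa_-+\kappa_+)({\rm Re}\,w-1)\le0$ on the boundary. Two solutions in the disc obey

$$\partial_t(w-w')=[\kappa_+(w+w')-\zeta]\,(w-w'),$$

and the real part of the bracket is at most $-\kappa$.

At $k=k_q$ we have $v=lU_{\rm eff}$, where $U_{\rm eff}=U+\chi$. The flow there contracts the disc, so it has a unique fixed point $w_0$. For general real $k$, the same estimate gives $\partial_t|w-w_0|\le-\kappa|w-w_0|+|v-lU_{\rm eff}|$. Every point with real $k$ and $|w|\le1$ therefore flows to $(k_q,w_0)$.

The linearized flow at this point has eigenvalues $\epsilon_j$ and $-\Gamma_l\equiv2\kappa_+w_0-\zeta$. The estimate above gives ${\rm Re}\,\Gamma_l\ge\kappa$, and the fixed-point equation gives $\Gamma_l^2=\zeta^2-4\kappa_+\kappa_-$.

Appendix B now applies to functions analytic near $\{k\text{ real},\,|w|\le1\}$. This includes $Z$ for every state whose total excitation number has an exponential tail. Inserting $\kappa_+w_0=(\zeta-\Gamma_l)/2$ in the second line of Eq. (27), we obtain all the eigenvalues:

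$$\begin{aligned}\lambda_{l,m,\mu}&=-il\Big(\omega_0-\frac{U+U_{\rm eff}}2\Big)+\frac\kappa2-\frac{\Gamma_l}2\big(|l|+1+2m\big)-\frac{l^2}2\,g^T\bar Ng+\mu\cdot\epsilon,\\\Gamma_l&=\sqrt{\kappa^2-l^2U_{\rm eff}^2+2i\kappa\,lU_{\rm eff}(2\bar n+1)},\qquad m=0,1,2,\dots\end{aligned}\tag{28}$$

Negative $l$ follows by Hermitian conjugation. For one mechanical mode with coupling $g_0\hat n(b+b^\dagger)$,

$$\chi=-\frac{2g_0^2\omega_m}{\omega_m^2+\gamma_m^2/4},\qquad\frac12g^T\bar Ng=\frac{g_0^2\gamma_m(\bar n_m+\frac12)}{\omega_m^2+\gamma_m^2/4}.$$

Equation (28) reduces to the spectrum of Ref. [7] at $g=0$ and to that of Ref. [11] at $U=\bar n=0$. If $U$ is tuned to $-\chi$, then $\Gamma_l=\kappa$. The whole spectrum is then independent of the optical temperature, although the dynamics remains nonlinear.

### B. Propagator of the Wigner function

As in Ref. [3], let $\alpha$ be the Weyl symbol of $\sqrt2a$. Let $K$ be the Weyl symbol, at the phase-space point $(\alpha,r_0)$, of the Heisenberg-evolved operator $\exp[\sqrt2(\eta^*a-\eta a^\dagger)+ik\cdot r]$. Averaging $K$ over any initial joint Wigner function gives the joint characteristic function at time $t$.

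By Eq. (13), a cavity observable $O$ evolves under the adjoint of Eq. (26), with $v$ evaluated along $\dot k_l=A^Tk_l-lg$, $k_l(0)=k$. Setting aside the first term of Eq. (26) and the scalar noise term, its symbol obeys

$$\partial_tO=\Big[-\tfrac\kappa2(\alpha\partial_\alpha+\alpha^*\partial_{\alpha^*})+D\,\partial_\alpha\partial_{\alpha^*}-\tfrac{iv}2(|\alpha|^2-1)\Big]O,\tag{29}$$

where $D=\kappa(2\bar n+1)+iv/2$. The ansatz $O=\exp[B_0+B_1(\eta^*\alpha-\eta\alpha^*)-B_2|\alpha|^2-B_3|\eta|^2]$ gives

$$\dot B_0=\tfrac{iv}2-DB_2,\quad\dot B_1=-\big(\tfrac\kappa2+DB_2\big)B_1,\quad\dot B_2=\tfrac{iv}2-\kappa B_2-DB_2^2,\quad\dot B_3=DB_1^2.$$

These equations are linearized by the unit-determinant matrix $T$ defined by

$$\dot T=TE,\qquad T(0)=1,\qquad E=\begin{pmatrix}\kappa/2&iv/2\\D&-\kappa/2\end{pmatrix}.\tag{30}$$

Substitution shows that $B_1=1/T_{11}$, $B_2=T_{12}/T_{11}$, $B_3=T_{21}/T_{11}$ and $e^{B_0}=B_1\exp\frac12\int_0^t(\kappa+iv)\,ds$. Keeping the $l$th angular harmonic in sector $l$, we find

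$$K=\sum_{l=-\infty}^\infty\frac{e^{\Phi_l+ik_l(t)\cdot r_0}}{T_{11}}\,e^{-(T_{12}|\alpha|^2+T_{21}|\eta|^2)/T_{11}}\,e^{il(\arg\alpha-\arg\eta)}\,J_l\!\Big(\frac{2|\eta||\alpha|}{T_{11}}\Big).\tag{31}$$

Here $J_l$ is a Bessel function, $T$ depends on $l$ and $k$, and

$$\Phi_l=-il\big(\omega_0-\tfrac U2\big)t+\tfrac12\int_0^t\big(\kappa+iv-k_l^TNk_l\big)\,ds.$$

For $g=0$ and $k=0$, this is the Kerr propagator of Ref. [3].

The denominator never vanishes. Equation (30) gives $\partial_t{\rm Re}(T_{11}^*T_{12})=\kappa(2\bar n+1)|T_{12}|^2$. A zero of $T_{11}$ would thus force $T_{12}=0$ at all earlier times, and hence $T_{11}=e^{\kappa t/2}$, a contradiction.

The matrix $T$ is itself explicit. Write $E=E_0+\frac i2(g\cdot\Omega u)\sigma_x$, where $E_0$ has eigenvalues $\pm\Gamma_l/2$. If $\Gamma_l+\mu\cdot\epsilon\ne0$ for all $\mu$, the recursion (18) applied to $E$ gives an entire matrix $W$ with $T=W(u)\,e^{E_0t}\,W(e^{A^Tt}u)^{-1}$.

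### C. Steady state

For $l=0$, the Lindbladian acts on the joint characteristic function as

$$\mathcal A-\tfrac12k^TNk-\tfrac\kappa2(\eta\partial_\eta+\eta^*\partial_{\eta^*})-D|\eta|^2+\tfrac{iv}2(\partial_\eta\partial_{\eta^*}+1).$$

Let $y(k)$ solve $(\mathcal A+E-\kappa/2)y=0$ with $y(0)=(1,2\bar n+1)^T$. The matrix $E_0-\kappa/2$ has eigenvalues $0$ and $-\kappa$, so the Taylor recursion for $y$ is never resonant, and $y$ is entire by the estimate of Appendix B. Direct substitution gives the zero mode

$$\Lambda_{\rm ss}(\eta,k)=\frac1{y_1(k)}\exp\Big[-\frac12k^T\Sigma k-\frac i2\,g\cdot\Omega A^{-T}k-\frac{y_2(k)}{y_1(k)}|\eta|^2\Big].\tag{32}$$

It is nonsingular for real $k$, since integrating along the flow gives ${\rm Re}(y_1^*y_2)=\kappa(2\bar n+1)\int_0^\infty e^{-\kappa t}|y_1(k(t))|^2dt>0$. By Eq. (28), zero is a simple eigenvalue and all other modes decay. Equation (32) is therefore the steady state, in general non-Gaussian, at arbitrary optical and mechanical temperatures.

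## VII. Conclusion

The symmetry that removes noise from quadratic bosonic Lindbladians is shared by a class of interacting models, which we have classified. In these models the network affects the eigenvalues of S only through the substitution (15), and generically it can be decoupled altogether. This gives closed-form spectra for non-Markovian Ising models and for thermal nonlinear optomechanics.

We have not treated fermionic networks, or infinite-dimensional systems S other than the Kerr cavity. Section V shows that a symmetry-breaking drive on S destroys the equivalence of noise and dephasing. The eigenvectors found here offer a starting point for treating such a drive perturbatively at arbitrary coupling to the network.

## Appendix A: Third-quantized form and classification

### 1. Derivation of Eq. (6)

From $\mathcal D[L]\rho=\frac12[L,\rho L^\dagger]-\frac12[L^\dagger,L\rho]$ we have

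$$\mathcal D[L]=\tfrac12\big(L^{\rm q}L^{\dagger\rm cl}-L^{\dagger\rm q}L^{\rm cl}\big)-\tfrac14\big(L^{\rm q}L^{\dagger\rm q}+L^{\dagger\rm q}L^{\rm q}\big).$$

Inserting Eq. (4) gives

$$\begin{aligned}\sum_b\big(\mathcal D[L_b]-\mathcal D[C_b]\big)={}&i\,r^{\rm q}\cdot({\rm Im}\,G)r^{\rm cl}-\tfrac12r^{\rm q}\cdot({\rm Re}\,G)r^{\rm q}\\&+ir^{\rm cl}\cdot I^{\rm q}-ir^{\rm q}\cdot I^{\rm cl}-r^{\rm q}\cdot R^{\rm q},\\-i(H-H_S)^{\rm q}={}&-ir^{\rm q}\cdot h\,r^{\rm cl}-ir^{\rm cl}\cdot F^{\rm q}-ir^{\rm q}\cdot F^{\rm cl},\\\mathcal D[L'_c]-\mathcal D[J_c]={}&\big(e^{i\xi_c\cdot r^{\rm q}}-1\big)\mathcal J_c.\end{aligned}$$

Adding these and using Eq. (2) yields Eqs. (6) and (7).

### 2. Proof of the classification

Let $\mathcal L(s)$ be the Lindbladian with $r\to r+s$, where $s\in\mathbb R^{2M}$. Its $s$-derivatives are nested commutators with the $r_j^{\rm q}$. Kick generators commute with every $r_j^{\rm q}$, so the first hypothesis makes $\mathcal L(s)$ affine in $s$.

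Choose a Hermitian basis $O_0=1,O_1,O_2,\dots$ of the polynomial operators, and expand $L_b(r+s)=\sum_ac_{ba}(s)O_a$. The maps $\rho\mapsto O_a\rho O_{a'}$ are linearly independent. For $a\ge1$, the coefficient of $O_a\rho O_a$ in $\mathcal L(s)$ is $\sum_b|c_{ba}(s)|^2$. It is nonnegative and affine on all of $\mathbb R^{2M}$, hence constant.

Each polynomial $c_{ba}(s)$ with $a\geq1$ is then bounded, hence constant. So $L_b(r+s)-L_b(r)$ is a number, which means $L_b=\ell_b\cdot r+C_b$. The dissipators are now affine in $s$, so $H(r+s)^{\rm q}$ is too. The second derivatives of $H$ are therefore numbers. This proves Eq. (4).

Since $[\mathcal L,k]=A^Tk-\mathcal Q$, the other two hypotheses say that $[\mathcal L,\mathcal Q_j]$ and $[\mathcal L,[\mathcal L,\mathcal Q_j]]$ are kick generators. We have

$$[\mathcal L,\mathcal Q_j]=-\sum_m[\mathcal Q_m,\mathcal Q_j]\,\partial_{k_m}+\sum_m(\Omega k)_m[\mathcal B_m,\mathcal Q_j]+[\mathcal L_S,\mathcal Q_j].$$

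A kick generator contains no derivative, and its coefficient of $k$ is a multiple of the identity. Commutators in finite dimension are traceless, so $[\mathcal Q_m,\mathcal Q_j]=[\mathcal B_m,\mathcal Q_j]=0$. The coefficient of $\partial_{k_j}$ in the next commutator then gives $[\mathcal Q_j,[\mathcal Q_j,\mathcal L_S]]=0$. As $\mathcal Q_j$ is diagonalizable, this implies $[\mathcal Q_j,\mathcal L_S]=0$.

Finally, if $X\rho+\rho X'=0$ for all $\rho$ and $X,X'$ are traceless, then $X=X'=0$. Applied to $[\mathcal Q_m,\mathcal Q_j]$ and $[\mathcal B_m,\mathcal Q_j]$, this shows that $Q_j$ commutes with $Q_m$ and with $R_m\pm\frac i2P_m$. It therefore commutes with $F_m$, $R_m$ and $I_m$, which completes Eq. (8).

## Appendix B: Contracting transport equations

### 1. Spectrum

The argument adapts the theory of transfer operators for analytic contractions [17]. Let $\mathcal P=X(z)\cdot\partial_z+\mathcal K(z)$, where $\mathcal K$ is a finite matrix and $X,\mathcal K$ are analytic near $z=0$. Assume that $X(0)=0$ and that the eigenvalues $\epsilon_j$ of $X'(0)$ have negative real parts. Let $\lambda_a$ be the eigenvalues of $\mathcal K(0)$.

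By Lyapunov's theorem there are a Hermitian norm, a rate $\beta>0$ and a ball on which the flow obeys $|z(t)|\le e^{-\beta t}|z|$. If $X$ is linear and $\mathcal K$ is entire, any ball will do. We work with bounded analytic functions on this ball, in the supremum norm. As in Eq. (13),

$$(e^{\mathcal Pt}f)(z)=\mathcal G(z,t)f(z(t)),\qquad\|\mathcal G\|\le e^{ct},\quad c=\sup\|\mathcal K\|.\tag{B1}$$

Fix $\Delta>0$ such that no $\lambda_a+\mu\cdot\epsilon$ has real part $-\Delta$, and choose an integer $p$ with $p\beta>c+\Delta$. Let $\mathcal I$ be the invariant subspace of functions whose Taylor series starts at degree $p$ or higher. By the Schwarz lemma, $\|e^{\mathcal Pt}\|\le e^{(c-p\beta)t}$ on $\mathcal I$.

On polynomials of degree below $p$, write $\mathcal P=\mathcal P_p+\mathcal R$, where $\mathcal P_p$ is the truncation and $\mathcal R$ maps into $\mathcal I$. The finite matrix $\mathcal P_p$ is block triangular in the degree. Its eigenvalues are $\lambda_a+\mu\cdot\epsilon$ with $\sum_j\mu_j<p$, and these include all such numbers with real part above $-\Delta$. Split the polynomials into the spectral subspaces $V_+$ and $V_-$ of $\mathcal P_p$, with real parts above and below $-\Delta$. Duhamel's formula reads

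$$e^{\mathcal Pt}f=e^{\mathcal P_pt}f+\int_0^te^{\mathcal Ps}\,\mathcal R\,e^{\mathcal P_p(t-s)}f\,ds.\tag{B2}$$

It shows that $V_-\oplus\mathcal I$ is invariant and decays as $O(e^{-\Delta t})$. For $f\in V_+$, define

$$\iota f=f+\int_0^\infty e^{\mathcal Ps}\,\mathcal R\,e^{-\mathcal P_ps}f\,ds.$$

The integrand is $O(e^{(c-p\beta+\Delta)s})$, so the integral converges in $\mathcal I$. Equation (B2) gives $e^{\mathcal Pt}\iota f=\iota\,e^{\mathcal P_pt}f$.

The function space is thus the invariant direct sum of $\iota V_+$ and $V_-\oplus\mathcal I$. The second summand decays too fast to contain a generalized eigenvector with ${\rm Re}\,\lambda>-\Delta$. Since $\Delta$ can be arbitrarily large, this gives the eigenvalues, their multiplicities and the long-time expansion. If $\lambda$ is not an eigenvalue, take $\Delta>-{\rm Re}\,\lambda$. The resolvent is then a matrix inverse on the first summand and a Laplace integral on the second.

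By Eq. (B1), the eigenfunctions and the expansion extend to every point that flows into the ball.

It remains to check that the eigenfunctions of Sec. IV are trace class. A basis $f$ of a generalized eigenspace obeys $f(u)=\mathcal G(u,t)f(e^{A^Tt}u)e^{-\mathcal P_\lambda t}$, where $\mathcal P_\lambda$ is a finite matrix. The tube $|{\rm Im}\,u|\le1$ is invariant, and in it $\|\mathcal K(u)\|\le c_1(1+|u|)$. Taking $t=\beta^{-1}\ln(1+|u|)$ gives $|f(u)|\le c_2e^{c_2|u|}$, and Cauchy's estimate gives similar bounds on the derivatives. Since $\Sigma>0$, the product $\mathcal Vf$ is a Schwartz function of real $k$. It is therefore the characteristic function of a trace-class operator.

### 2. Convergence and invertibility of $\mathcal W$

Use the supremum norm on the complex unit ball. In degree $n$, the map on the left of Eq. (18) generates a semigroup of norm at most $e^{-(n\beta-2\|\mathcal K_0\|)t}$. Together with Eq. (17), this bounds its inverse by $c_3/n$ for all $n\ge1$. Hence

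$$n\|\mathcal W_n\|\le c_3\sum_{m=1}^n\|\mathcal K_m\|\,\|\mathcal W_{n-m}\|.$$

The recursion with equality is solved by the Taylor coefficients of $\exp(c_3\sum_{m\ge1}\|\mathcal K_m\|x^m/m)$. This function is entire, so $\mathcal W$ is entire.

The intertwining relation gives $\mathcal G(u,t)\mathcal W(e^{A^Tt}u)=\mathcal W(u)e^{\mathcal K_0t}$. The left side is invertible for large $t$, because $\mathcal W(0)=1$. So $\mathcal W(u)$ is invertible for every $u$.

## Appendix C: Trace formula

### 1. Exact expression for $\Theta$

Let $\mathcal A=(A^Tk)\cdot\partial_k$, and build the Fock space from the Hermitian norm of Appendix B. Then $e^{\mathcal A\tau}$ has norm at most $e^{-n\beta\tau}$ in degree $n$. For bounded $\tau$, its trace norm is $O(\tau^{-2M})$ and $\|(\mathcal L'-\mathcal A)e^{\mathcal A\tau}\|=O(\tau^{-1/2})$.

Expand $e^{\mathcal L't}$ in a Dyson series around $\mathcal A$. In the term with $n$ vertices, one time interval has length at least $t/(n+1)$, and we use half of it for the trace norm. The term is then bounded in trace norm by

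$$\Big(\frac{n+1}t\Big)^{2M}\frac{c_4^{\,n+1}\,t^{n/2}}{\Gamma(1+n/2)}.$$

The series therefore converges in trace norm, and only finitely many terms contribute at each order in $t$. Lidskii's theorem [18] states that the trace of a trace-class operator is the sum of its eigenvalues, so ${\rm Tr}\,e^{\mathcal L't}=\sum_\lambda e^{\lambda t}$.

We evaluate the Fock-space trace with Wick's theorem, using ${\rm Tr}\,e^{\mathcal At}=1/\det(1-e^{At})$. In the interaction picture, $\partial_k(s)=e^{As}\partial_k$. Cyclicity of the trace then gives the contraction of $\partial_{k_i}(s)$ with $k_j(s')$ as $\Pi_{ij}(s-s')$. Here $\Pi$ has period $t$, and for $0<\tau<t$,

$$\Pi(\tau)=e^{A\tau}(1-e^{At})^{-1}=-\frac{A^{-1}}t+O(1),\qquad\int_0^t\Pi\,d\tau=-A^{-1}.\tag{C1}$$

Summing over pairings gives

$$\Theta(t)={\rm tr}\,\mathcal T\exp\Big[\int_0^t\mathcal L_S(s)\,ds-\int_0^t\!\!\int_0^t\mathcal Q(s)^T\,\Pi(s-s')\,\mathcal Y(s')\,ds\,ds'\Big],\tag{C2}$$

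where the time labels only fix the order of the superoperators. Each $\mathcal L_S$ and each contraction contributes a factor $O(t)$.

Equation (10) implies $A^{-1}\Sigma+\Sigma A^{-T}=-\bar N$. With this identity, the first order of Eq. (C2) is Eq. (23). If Eq. (8) holds, $\mathcal Q(s)$ commutes with everything and the $s$ integral can be done with Eq. (C1). The result is $\Theta={\rm tr}\,e^{\mathcal L_{\rm eff}t}$.

### 2. Derivation of Eq. (24)

Let $f_{ij}(\tau)$ be the right side of Eq. (C2) with $\mathcal Q_i$ inserted at time $\tau$ and $\mathcal Q_j$ at time $0$. Let $\Sigma'$ solve Eq. (10) for $N'$. By periodicity, at $\delta=0$,

$$\partial_\delta\Theta_{\rm noise}=-t\sum_{ij}\int_0^t[\Pi(\tau)\Sigma']_{ij}\,f_{ij}(\tau)\,d\tau.$$

Also $\partial_\delta\Theta_{\rm deph}=-\frac t2\sum_{ij}\bar N'_{ij}f_{ij}(0)$. By Eq. (C1), this is the same integral with $f_{ij}(0)$ in place of $f_{ij}(\tau)$.

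The $\mathcal Q_i$ commute with every vertex except $\mathcal L_S$. In a term with at most one $\mathcal L_S$, we can therefore move $\mathcal Q_i$ next to $\mathcal Q_j$ by going one way or the other around the trace. Such terms are independent of $\tau$. The leading remaining term has two factors of $\mathcal L_S$ and no contraction:

$$f_{ij}(\tau)-f_{ij}(0)=\tfrac12\tau(t-\tau)\,{\rm tr}\big([\mathcal Q_i,\mathcal L_S][\mathcal Q_j,\mathcal L_S]\big)+O(t^3).$$

Inserting this and using $\Pi=-A^{-1}/t+O(1)$ gives Eq. (24).

## References

1. T. Prosen, New J. Phys. **10**, 043026 (2008).
2. T. Prosen and T. H. Seligman, J. Phys. A **43**, 392004 (2010).
3. A. McDonald and A. A. Clerk, *Third quantization of open quantum systems: new dissipative symmetries and connections to phase-space and Keldysh field theory formulations*, arXiv:2302.14047.
4. S. Kim and F. Hassler, arXiv:2304.02367.
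5. A. Gaidash, A. D. Kiselev, A. Kozubov and G. Miroshnichenko, arXiv:2412.13890.
6. B. Buča and T. Prosen, New J. Phys. **14**, 073007 (2012).
7. A. McDonald and A. A. Clerk, Phys. Rev. Lett. **128**, 033602 (2022).
8. M. I. Dykman and M. A. Krivoglaz, Soviet Physics Reviews **5**, 265 (1984).
9. L. Medic, A. Ramšak and T. Prosen, *Extending third quantization with commuting observables: a dissipative spin-boson model*, arXiv:2308.05160.
10. R. Betzholz, J. M. Torres and M. Bienert, Phys. Rev. A **90**, 063818 (2014).
11. J. M. Torres, R. Betzholz and M. Bienert, *Optomechanical damping basis*, arXiv:1809.03693.
12. M. Maghrebi, *Exact solutions of non-Markovian dissipative Ising models*, arXiv:2610.12546.
13. A. Barchielli and R. F. Werner, *Hybrid quantum-classical systems: Quasi-free Markovian dynamics*, arXiv:2307.02611.
14. V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations* (Springer, 1988).
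15. C. W. Gardiner, Phys. Rev. Lett. **70**, 2269 (1993); H. J. Carmichael, Phys. Rev. Lett. **70**, 2273 (1993).
16. Y. Tanimura and R. Kubo, J. Phys. Soc. Jpn. **58**, 101 (1989); K. Müller and W. T. Strunz, arXiv:2604.06466.
17. D. Ruelle, Invent. Math. **34**, 231 (1976).
18. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).
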